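\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\kkk}{[\kappa]^{\omega}}
\newcommand{\forces}{\Vdash}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\SRP}{\mathrm{SRP}}
\newcommand{\WRP}{\mathrm{WRP}}
\newcommand{\SSR}{\mathrm{SSR}}
\newcommand{\SAT}{\mathrm{SAT}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\LF}{\mathrm{LF}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\MM}{\mathrm{MM}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The structure of stationary sets without reflection\footnote{2020
Mathematics Subject Classification: 03E35, 03E55, 03E57.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

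\begin{document}
\maketitle

\begin{abstract}
We show that the Feng--Jech--Zapletal structure theorem for stationary sets is
equivalent to semistationary reflection together with saturation of the
nonstationary ideal. It does not imply the Weak Reflection Principle, even under
PFA. We also show that their diagram of classes of stationary sets has exactly
ten consistent forms.
\end{abstract}

\section{Introduction}

Feng, Jech and Zapletal \cite{FJZ} compared six classes of stationary subsets of
$\kkk$. In ZFC the classes are related as follows:
$$\begin{array}{ccccc}
&&\text{full}&&\\
&\nearrow&&\searrow&\\
\text{club}&\to&\text{local club}\to\text{reflective}&\to&\text{projective stationary}\\
&\searrow&&\nearrow&\\
&&\text{spanning}&&
\end{array}$$
$$\text{Fig.\ 1.1}$$
From the Strong Reflection Principle (SRP) they deduced that only two of the
classes are distinct, and they obtained a structure theorem: each stationary set
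concentrates above some stationary $A\subset\omega_1$ and is spanning above $A$.
Their proof of the structure theorem uses two consequences of SRP, the
saturation of the nonstationary ideal on $\omega_1$ and the Weak Reflection
Principle (WRP).

We find the exact hypothesis of this theorem, and prove that it is strictly
weaker. Cardinal by cardinal, the structure theorem is equivalent to saturation
together with semistationary reflection (Theorem~\ref{exact}). It is consistent
with the existence of a projective stationary subset of $[\omega_3]^\omega$ that
reflects nowhere (Theorem~\ref{main}). The cardinal $\omega_3$ is the least
possible. Our model also satisfies PFA and Martin's Maximum for posets of size
continuum, and in it the diagram becomes a chain of four distinct classes:
$$\left\{\begin{array}{c}\text{club}\\ \text{full}\end{array}\right\}
\to\text{local club}\to\text{reflective}\to
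\left\{\begin{array}{c}\text{spanning}\\ \text{projective stationary}\end{array}\right\}$$
$$\text{Fig.\ 1.2}$$

The same method determines all the ways in which Fig.~1.1 can collapse. Of the
thirty implications between two of the classes, ten are provable, nine are
refutable, and eleven are independent. The independent ones admit exactly ten
patterns of truth values, and each pattern is consistent with PFA
(Theorem~\ref{ten}). These consistency results assume one supercompact cardinal.
In the last section we observe that a strongly compact Woodin cardinal suffices
for the structure theorem alone, and that strong compactness is necessary if it
is forced by a standard iteration.

Local clubs come from \cite{FJ1}, projective stationary sets from \cite{FJ2},
WRP from \cite{FMS}, and semistationary reflection from Shelah \cite{Sh}. The
closest earlier result is Sakai's theorem \cite{Sa} that semistationary
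reflection does not imply WRP at $\omega_3$. Further separations are due to
Sakai and Veli\v ckovi\'c \cite{SV} and to Usuba \cite{U}. As far as we know,
none of these constructions provides saturation, which the structure theorem
requires. We start instead from a model of a forcing axiom and add a
counterexample by initial segments. This scheme is due to Beaudoin \cite{B} and
Magidor; see \cite{L,CS,FS} for other applications. Our auxiliary forcing in
Section~5 is modelled on Moore's proof of the Mapping Reflection Principle
\cite{M}.

\section{Definitions}

Throughout, $\kappa$ and $\lambda$ are cardinals $\geq\omega_2$ and $\theta$ is
a sufficiently large regular cardinal. Elementary submodels called $M$ or $N$
are countable. In $\kkk$ we keep only those $x$ for which
$\delta_x=x\cap\omega_1$ is an ordinal. Definitions made for $\kappa$ transfer
to sets such as $H_\theta$ through a bijection fixing the countable ordinals.
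``Almost all'' means all members of some club, and $C_F$ is the club of sets
closed under the operation $F:\kappa^{<\omega}\to\kappa$. The {\sl lifting} of
$S\subset\kkk$ to $\lambda\geq\kappa$ is
$\hat S=\{y\in[\lambda]^\omega\mid y\cap\kappa\in S\}$.

We write $x\sqsubseteq y$, and call $y$ an {\sl $\omega_1$-extension} of $x$,
when $x\subset y$ and $\delta_x=\delta_y$. A set $T\subset\kkk$ is {\sl upward
closed} if it contains all $\omega_1$-extensions in $\kkk$ of its members. An
{\sl $\omega_1$-chain} is a continuous $\subset$-increasing sequence
$\langle x_\xi\mid\xi<\omega_1\rangle$ of countable sets along which
$\delta_{x_\xi}$ is strictly increasing. It is a {\sl filtration} of its union.
A set $S\subset\kkk$ {\sl reflects} if there is $X$ of size $\aleph_1$ such that
$\omega_1\subset X\subset\kappa$ and $S\cap[X]^\omega$ is stationary in
$[X]^\omega$.

\begin{definition}[\cite{FJZ}]
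Let $A\subset\omega_1$ be stationary. We call $S\subset\kkk$
\begin{itemize}
\item[(a)] a {\sl local club} if $S$ contains a club of $[X]^\omega$ for club
many $X\in[\kappa]^{\aleph_1}$;
\item[(b)] {\sl full} if each stationary subset of $\omega_1$ has a stationary
subset $B$ such that almost all $x$ with $\delta_x\in B$ lie in $S$;
\item[(c)] {\sl reflective} if its intersection with any club contains an
$\omega_1$-chain;
\item[(d)] {\sl projective stationary above $A$} if
$\{x\in S\mid\delta_x\in B\}$ is stationary whenever $B\subset A$ is;
\item[(e)] {\sl spanning above $A$} if, given $\lambda\geq\kappa$ and a club
$C\subset[\lambda]^\omega$, almost all $x\in[\lambda]^\omega$ with
$\delta_x\in A$ have an $\omega_1$-extension in $\hat S\cap C$.
\end{itemize}
The words ``above $A$'' are dropped when $A=\omega_1$.
\end{definition}

In the diagrams, ``club'' stands for the sets containing a club. All six classes
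are closed under supersets, intersections with clubs, liftings and projections
\cite[\S2]{FJZ}. The next two lemmas restate known criteria; compare \cite{FJ1}
and \cite[Lemmas 4.2 and 4.7]{FJZ}.

\begin{lemma}\label{local}
$S$ is a local club if and only if $C\setminus S$ does not reflect for some club
$C$.
\end{lemma}

\begin{proof}
The club filter on $[\kappa]^{\aleph_1}$ is generated by the sets
$\{X\supset\omega_1\mid X$ is closed under $F\}$. If $X$ is closed under $F$,
then $C_F\cap[X]^\omega$ is a club in $[X]^\omega$. If not, it is not even
cofinal.
\end{proof}

If $\kappa\in M\prec H_\theta$ and $z\subset\kappa$ is countable, let
\begin{equation}\label{hull}
M(z)=\{h(a)\mid h\in M\text{ is a function on }\kappa^{<\omega},\
a\in z^{<\omega}\}.
\end{equation}
This is an elementary submodel of $H_\theta$ that includes $M\cup z$. If
$M\cap H_{\kappa^+}\sqsubseteq N_0\prec H_{\kappa^+}$ and $z\subset N_0$, then
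$M(z)\cap\kappa\subset N_0$, and so $M\sqsubseteq M(z)$.

\begin{lemma}\label{span}
$S\subset\kkk$ is spanning if and only if almost every $M\prec H_{\kappa^+}$ has
an $\omega_1$-extension $N_0\prec H_{\kappa^+}$ with $N_0\cap\kappa\in S$. Hence
$S$ remains spanning in any extension with the same $H_{\kappa^+}$.
\end{lemma}

\begin{proof}
The condition is an instance of the definition. Suppose it holds, and let
$C\subset[\lambda]^\omega$ be a club. For almost every $M\prec H_\theta$ we have
$C\in M$, and $M\cap H_{\kappa^+}$ has an extension $N_0$ as stated. Then
$M(N_0\cap\kappa)\cap\lambda$ is an $\omega_1$-extension of $M\cap\lambda$ in
$\hat S\cap C$.
\end{proof}

\begin{definition}
We consider the following statements.
\begin{itemize}
\item $\SAT$: every antichain of stationary subsets of $\omega_1$ has size at
most $\aleph_1$.
\item $\SRP(\kappa)$: every projective stationary subset of $\kkk$ contains an
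$\omega_1$-chain.
\item $\WRP(\kappa)$: every stationary subset of $\kkk$ reflects.
\item $\SSR(\kappa)$ (semistationary reflection): every upward closed stationary
subset of $\kkk$ reflects.
\item $\ST(\kappa)$ (the structure theorem): for every stationary $S\subset\kkk$
there is a stationary $A\subset\omega_1$ such that
\begin{itemize}
\item[(i)] $\{x\in S\mid\delta_x\notin A\}$ is nonstationary, and
\item[(ii)] almost every $x$ with $\delta_x\in A$ has an $\omega_1$-extension in
$S$.
\end{itemize}
\end{itemize}
Without the parameter, a statement is asserted for all $\kappa\geq\omega_2$.
\end{definition}

This is the form of SRP used in \cite{FJZ}; in \cite{FJ2} the chains are
$\in$-chains. In each model of Sections 6 and 7, either both forms hold or both
fail.

The axiom $\PFA^{++}$ says that, given a proper poset, $\aleph_1$ dense sets and
$\aleph_1$ names for stationary subsets of $\omega_1$, some filter meets the
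dense sets and interprets each name as a stationary set. $\MM^{++}$ is the same
for posets preserving stationary subsets of $\omega_1$. Both can be forced from
a supercompact cardinal. $\PFA^{++}$ implies WRP and $2^{\aleph_1}=\aleph_2$,
and $\MM^{++}$ implies SRP; see \cite{FMS,FJ2,J}. We also use the following
results.

\begin{fact}\label{known}
\begin{itemize}
\item[\rm(a)] $\SSR$ holds if and only if every forcing that preserves
stationary subsets of $\omega_1$ is semiproper {\rm\cite[XIII.1.7]{Sh}}. The
latter implies $\WRP(\omega_2)$ {\rm\cite[Theorem 3.5]{FJZ}}.
\item[\rm(b)] $\SAT$ implies that every full set contains a club. It holds if
every full set contains an $\omega_1$-chain {\rm\cite{FJ2}, \cite[Theorem
3.8]{FJZ}}.
\item[\rm(c)] $\SRP$ implies $\SAT$ and $\WRP$. It holds if every spanning set
contains an $\omega_1$-chain {\rm\cite[\S5 and Corollary 6.4]{FJZ}}.
\item[\rm(d)] Under $\SAT$, every stationary $S\subset\kkk$ is projective
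stationary above some stationary $A$ that satisfies {\rm(i)}
{\rm\cite[Corollary 6.3]{FJZ}}.
\item[\rm(e)] For regular $\lambda$, $\SSR(\lambda)$ implies that every
stationary subset of $\{\alpha<\lambda\mid\cf(\alpha)=\omega\}$ is stationary in
some $\beta<\lambda$ of uncountable cofinality {\rm\cite{Sa}}.
\end{itemize}
\end{fact}

\section{Spanning sets and semistationary reflection}

We begin by identifying the hypothesis of the structure theorem. The first lemma
uses the argument of \cite[Theorem 5.3]{FJZ}.

\begin{lemma}\label{perp}
Let $S\subset\kkk$ be projective stationary above $A$. If $\SSR(\kappa)$ holds,
then $S$ and $A$ satisfy {\rm(ii)}. If $\SSR$ holds, then $S$ is spanning above
$A$.
\end{lemma}

\begin{proof}
Let $T$ be the set of $x$ with $\delta_x\in A$ that have no $\omega_1$-extension
in $S$. This set is upward closed, so for (ii) it suffices to show that it does
not reflect. Otherwise there is an $\omega_1$-chain
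$\langle x_\xi\mid\xi<\omega_1\rangle$ for which
$B=\{\xi\mid x_\xi\in T,\ \delta_{x_\xi}=\xi\}$ is stationary. As $B\subset A$,
some $N\prec H_\theta$ containing the chain has $\delta_N\in B$ and
$N\cap\kappa\in S$. Then $x_{\delta_N}\sqsubseteq N\cap\kappa$, contrary to
$x_{\delta_N}\in T$. For the second assertion, apply the first to the sets
$\hat S\cap C$.
\end{proof}

\begin{lemma}\label{anti}
Let $\langle A_\eta\mid\eta<\omega_2\rangle$ be stationary subsets of $\omega_1$
with pairwise nonstationary intersections, and let
\begin{equation}\label{Y}
Y_\kappa=\{x\in\kkk\mid\delta_x\notin A_\eta\text{ for all }
\eta\in x\cap\omega_2\}.
\end{equation}
For every operation $F$ on $\kappa$ there is $\eta<\omega_2$ such that almost
every member of $A_\eta$ equals $\delta_x$ for some $x\in Y_\kappa\cap C_F$. In
particular $Y_\kappa$ is stationary.
\end{lemma}

\begin{proof}
Take $X\subset\kappa$ of size $\aleph_1$, closed under $F$, such that
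$\eta=X\cap\omega_2$ is an uncountable ordinal. Let
$\langle x_\xi\mid\xi<\omega_1\rangle$ be a filtration of $X$. For $\zeta<\eta$
let $D_\zeta\subset\omega_1$ be a club missing $A_\zeta\cap A_\eta$. For almost
all $\xi$ we have $x_\xi\in C_F$, $\delta_{x_\xi}=\xi$, and $\xi\in D_\zeta$ for
all $\zeta\in x_\xi\cap\omega_2$. If such a $\xi$ lies in $A_\eta$, then
$x_\xi\in Y_\kappa$.
\end{proof}

\begin{theorem}\label{exact}
For every $\kappa\geq\omega_2$, $\ST(\kappa)$ is equivalent to
$\SAT+\SSR(\kappa)$.
\end{theorem}

\begin{proof}
Fact~\ref{known}(d) and Lemma~\ref{perp} give $\ST(\kappa)$ from
$\SAT+\SSR(\kappa)$. Assume now $\ST(\kappa)$.

Let $T\subset\kkk$ be upward closed and nonreflecting. Its complement $S$ is a
local club, hence projective stationary. By (i), the set $A$ associated with $S$
contains a club. By (ii), almost every $x$ has an $\omega_1$-extension outside
$T$, and so is itself outside $T$. This proves $\SSR(\kappa)$.

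Suppose that SAT fails. Form $Y_\kappa$ as in \eqref{Y} and let $A$ be the set
associated with it. By (i) and Lemma~\ref{anti}, $A_\eta\setminus A$ is
nonstationary for some $\eta$. So stationarily many $x$ satisfy $\eta\in x$ and
$\delta_x\in A\cap A_\eta$. None of these has an $\omega_1$-extension in
$Y_\kappa$, which contradicts (ii).
\end{proof}

\begin{corollary}\label{global}
The following are equivalent:
\begin{itemize}
\item[\rm(a)] $\ST$;
\item[\rm(b)] $\SAT+\SSR$;
\item[\rm(c)] for all $\kappa$, every stationary $S\subset\kkk$ is spanning
above a stationary set $A$ that satisfies {\rm(i)}.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem~\ref{exact} gives (b) from (a). Fact~\ref{known}(d) and
Lemma~\ref{perp} give (c) from (b). Clearly (c) implies (a).
\end{proof}

In (c), a set $B\subset\omega_1$ meets $A$ in a stationary set exactly when
$\{x\in S\mid\delta_x\in B\}$ is stationary. So $A$ is unique modulo clubs and
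depends only on $S$ modulo clubs. Thus ST yields every assertion of
\cite[Theorem 6.5]{FJZ}.

We shall need one more consequence of SSR, the strong Chang's Conjecture of
Shelah \cite[Chapter XII]{Sh}. We recall its proof.

\begin{lemma}\label{scc}
Assume $\SSR$. There is a club $D\subset[H_{\omega_3}]^\omega$ such that, for
all $M\in D$ and $\gamma_0<\omega_2$, some $N\prec H_{\omega_3}$ with
$M\sqsubseteq N$ meets $[\gamma_0,\omega_2)$.
\end{lemma}

\begin{proof}
Let $T$ be the set of $x\in[H_{\omega_3}]^\omega$ for which there is
$b(x)<\omega_2$ such that $N\cap\omega_2\subset b(x)$ whenever
$x\sqsubseteq N\prec H_{\omega_3}$. This set is upward closed. If it is
stationary, there are an $\omega_1$-chain $\langle x_\xi\mid\xi<\omega_1\rangle$
and a stationary $B$ with $x_\xi\in T$ and $\delta_{x_\xi}=\xi$ for $\xi\in B$.
Take $N\prec H_{\omega_3}$ containing the chain and $\sup_{\xi\in B}b(x_\xi)$,
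with $\delta_N\in B$. Then $x_{\delta_N}\sqsubseteq N$, against the choice of
$b(x_{\delta_N})$.
\end{proof}

\section{Forcing with initial segments}

In this section and the next, $\mu\geq\omega_2$ is regular and
$Z\subset[\mu]^\omega$ is stationary. For a model $N$ we put
$\alpha_N=\sup(N\cap\mu)$. We add a stationary subset of $Z$ that has at most
one member with any given supremum.

\begin{definition}
A {\sl $Z$-sequence} is a sequence $p$ of length $\ell(p)<\mu$ such that, for
each $\alpha<\ell(p)$, either $p(\alpha)=\emptyset$, or $\alpha$ is a limit
ordinal and $p(\alpha)\in Z$ is a cofinal subset of $\alpha$. Let
$$E^p=\{\alpha<\ell(p)\mid p(\alpha)\neq\emptyset\},\qquad
S^p=\{p(\alpha)\mid\alpha\in E^p\}.$$
The posets $Q_a(\mu,Z)$, $Q_b(\mu,Z)$ and $Q_c(\mu,Z)$ consist of the
$Z$-sequences satisfying, respectively,
\begin{itemize}
\item[(a)] $S^p$ contains no $\omega_1$-chain;
\item[(b)] $S^p$ does not reflect;
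\item[(c)] $E^p\cap\beta$ is nonstationary in $\beta$ whenever
$\cf(\beta)>\omega$.
\end{itemize}
They are ordered by end-extension. We omit $Z$ when $Z=[\mu]^\omega$.
\end{definition}

Our main poset is $Q_b$. Unlike $Q_c$, it allows $E^p$ to reflect, as it must if
SSR is to survive. Until the end of this section, $Q$ is any one of the three.

\begin{lemma}\label{limit}
Suppose that a $Z$-sequence $p$ is not in $Q$, but all its proper initial
segments are. Then $\cf(\ell(p))>\omega$ and $E^p$ is stationary in $\ell(p)$.
For $Q_a$, the set $E^p$ contains a club of $\ell(p)$. For $Q_b$, any $X$ to
which $S^p$ reflects is a cofinal subset of $\ell(p)$.
\end{lemma}

\begin{proof}
For $Q_c$ this is immediate. Distinct members of $S^p$ have distinct suprema. So
the suprema along an $\omega_1$-chain in $S^p$ form a strictly increasing
continuous sequence in $E^p$. In the case of $Q_a$, the minimality of $p$ makes
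this sequence cofinal in $\ell(p)$.

In the case of $Q_b$, let $S^p$ reflect to $X$ and let $\beta=\sup X$. Then $X$
is a union of members of $S^p$, so it has no largest element and
$\beta\leq\ell(p)$. If $\cf(\beta)=\omega$, almost all $x\in[X]^\omega$ have
supremum $\beta$, whereas at most one member of $S^p$ does. Hence
$\cf(\beta)=\omega_1$. Now $S^{p\restriction\beta}$ reflects to $X$, so
$\beta=\ell(p)$. For each club $C\subset\beta$, almost all $x\in[X]^\omega$ have
$\sup x\in C$. Thus $E^p$ is stationary in $\beta$.
\end{proof}

In particular $Q$ is countably closed. For a generic filter $G\subset Q$ we
write
$$\textstyle\bigcup G=\langle s_\alpha\mid\alpha<\mu\rangle,\qquad
E_G=\bigcup_{p\in G}E^p,\qquad S_G=\bigcup_{p\in G}S^p.$$

\begin{lemma}\label{basic}
\begin{itemize}
\item[\rm(a)] $Q$ adds no sequences of length less than $\mu$. In $V[G]$ the
sets $S_G$ and $E_G$ satisfy the requirement that defines $Q$. Moreover $\SAT$
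holds in $V[G]$ if and only if it holds in $V$.
\item[\rm(b)] Let $\mu,Q\in N\prec H_\theta$ and $p\in Q\cap N$. Some extension
of $p$ forces $N[G]\cap V=N$ and $s_{\alpha_N}=\emptyset$.
\item[\rm(c)] If $Y\subset Z$ is stationary in $V$, then $S_G\cap Y$ is
stationary in $V[G]$. So $S_G$ and $E_G$ are stationary, and if $Z=[\mu]^\omega$
then $S_G$ is projective stationary.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let two players build a descending sequence of conditions, with the second
moving at even stages, including limits. Her strategy is to take the union of
the earlier moves and append $\emptyset$. At a limit stage, the places where she
appended $\emptyset$ form a club in the length of the union. By
Lemma~\ref{limit} she can therefore move at every stage below $\mu$. This gives
the first assertion, and the second follows because $H_\mu$ is unchanged.

Antichains of $V$ remain antichains in $V[G]$. Conversely, suppose that some
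condition forces $\langle\dot A_\xi\mid\xi<\omega_2\rangle$ to be an antichain.
Play the game below it, letting the first player decide $\dot A_\xi$ at stage
$2\xi+1$. The values form an antichain of size $\aleph_2$ in $V$.

(b), (c) Let $q$ be the union of a descending sequence in $N$ that starts with
$p$ and meets every dense set in $N$. Then $\ell(q)=\alpha_N$ and $q$ forces
$N[G]\cap V=N$. For (b), append $\emptyset$. For (c), given a name $\dot F$ for
an operation on $\mu$, choose $N$ with $\dot F\in N$ and $N\cap\mu\in Y$, and
append $N\cap\mu$. The result forces $N\cap\mu\in S_G\cap Y\cap C_{\dot F}$.
\end{proof}

The next proof follows Beaudoin \cite{B}.

\begin{lemma}\label{pfa}
If $\PFA$ holds in $V$, then it holds in $V[G]$.
\end{lemma}

\begin{proof}
Work below a condition forcing that $\dot K$ is proper and that the sets
$\dot D_\xi$, $\xi<\omega_1$, are dense in $\dot K$. In the extension by
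$Q*\dot K$, let $L$ consist of the countable closed subsets of $\mu$ disjoint
from $E_G$, ordered by end-extension.

The poset $P=Q*\dot K*\dot L$ is proper. Indeed, given $N$ and a condition in
$N$, first apply Lemma~\ref{basic}(b), and then take an $N[G]$-generic condition
for $K$. The resulting model $N[G][H]$ has the same ordinals as $N$. Since
$\alpha_N\notin E_G$, any $N[G][H]$-generic sequence for $L$ has a lower bound,
obtained by adding $\alpha_N$ to its union. Thus $P$ adds a club in $\mu$ of
order type $\omega_1$. Let $\dot c$ name its increasing enumeration.

By PFA there are $X\prec H_\theta$ of size $\aleph_1$, including $\omega_1$ and
containing all these objects, and a filter $g\subset P$ that meets $D\cap X$ for
each dense $D\in X$ \cite[proof of Theorem 2.53]{W}. The set $g\cap X$ is
directed. Let $p^*$ be the union of its first coordinates, so that
$\ell(p^*)=\sup(X\cap\mu)$.

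The conditions in $g\cap X$ decide each $\dot c(\xi)$ to be some
$c(\xi)\in X\setminus E^{p^*}$, and $c$ is increasing and cofinal in
$\ell(p^*)$. It is also continuous. For a limit $\xi$, properness gives
$\cf(c(\xi))=\omega$ in $V$, so $X\cap c(\xi)$ is cofinal in $c(\xi)$; and by
genericity each member of $X\cap c(\xi)$ lies below $c(\nu)$ for some $\nu<\xi$.
By Lemma~\ref{limit}, $p^*\in Q$. This condition forces that the second
coordinates of $g\cap X$ generate a filter meeting every $\dot D_\xi$.
\end{proof}

\section{Sparse sets and reflection}

We now ask which stationary sets reflect after forcing with $Q_b$. The forcing
axiom of the ground model will supply a set $X$ and a $Z$-sequence $p^*$. The
difficulty is that, for $p^*$ to be a condition, $S^{p^*}$ must fail to reflect
to every set, and not only to $X$. We secure this by placing a club inside the
gaps of the sets $s_\alpha$.

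\begin{definition}
Work in $V[G]$, and let $\mu\in N\prec H_\theta$. A set $s\subset\mu$ is {\sl
sparse in $N$} if for every $f:\mu\to\mu$ in $N$ there is $\rho\in N\cap\mu$
such that $s\cap[\rho,f(\rho))=\emptyset$. The model $N$ is {\sl good} if
$s_{\alpha_N}$ is sparse in $N$ or $s_{\alpha_N}\not\sqsubseteq N$.
\end{definition}

\begin{theorem}\label{good}
Assume $\PFA^{++}$ and let $G$ be generic for $Q=Q_b(\mu,Z)$. In $V[G]$, let
$\lambda\geq\mu$ and $T\subset[\lambda]^\omega$. Suppose that for all large
regular $\theta$, every element of $H_\theta$ belongs to a good
$N\prec H_\theta$ with $N\cap\lambda\in T$. Then $T$ reflects.
\end{theorem}

\begin{proof}
In $V[G]$ we define a poset $R$, ordered by end-extension. A condition is a
continuous $\subset$-increasing sequence $\langle y_\xi\mid\xi\leq\zeta\rangle$
in $[\lambda]^\omega$, with $\zeta<\omega_1$, such that $\delta_{y_\xi}$ and
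$\alpha_\xi=\sup(y_\xi\cap\mu)$ are strictly increasing, and
\begin{itemize}
\item[(R1)] $s_{\alpha_\xi}\subset y_{\xi+1}$ for all $\xi<\zeta$;
\item[(R2)] if $\xi\leq\zeta$ is a limit and $s_{\alpha_\xi}\sqsubseteq y_\xi$,
then $\sup(s_{\alpha_\xi}\cap\alpha_\nu)<\alpha_\nu$ for all sufficiently large
$\nu<\xi$.
\end{itemize}
Any sufficiently large countable set can be appended to a condition.

\medskip\noindent{\sl Claim.} If $N$ is good, $G,R,\lambda\in N$ and
$r_0\in R\cap N$, then $r_0$ has an extension with last term $N\cap\lambda$ that
lies below a member of $D\cap N$ for every dense $D\in N$.
\medskip

List the dense sets in $N$ as $D_n$, $n<\omega$, and put $s=s_{\alpha_N}$. We
choose $r_{n+1}\in D_n\cap N$ properly extending $r_n$. By density the terms of
the $r_n$ have union $N\cap\lambda$. Putting this set on top of $\bigcup_nr_n$
gives the required condition, provided that (R2) holds at the top. If
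$s\not\sqsubseteq N$, there is nothing to check.

Otherwise $s$ is sparse in $N$, and we choose $r_{n+1}$ with more care. For each
$\rho<\mu$ pick a proper extension $r^\rho\in D_n$ of $r_n$ all of whose new
suprema $\alpha_\nu$ exceed $\rho$. Let $f(\rho)$ be the last of these suprema.
We may take the map $\rho\mapsto r^\rho$ in $N$, so that $f\in N$. Find
$\rho\in N\cap\mu$ with $s\cap[\rho,f(\rho))=\emptyset$, and let
$r_{n+1}=r^\rho$. Each new $\alpha_\nu$ then satisfies
$\sup(s\cap\alpha_\nu)\leq\rho<\alpha_\nu$. This proves the Claim.

\medskip
By the Claim and the hypothesis on $T$, the poset $R$ adds no countable
sequences, and its generic sequence $\langle\dot y_\xi\mid\xi<\omega_1\rangle$
is an $\omega_1$-chain. The condition given by the Claim forces
$\dot y_{\delta_N}=N\cap\lambda$, and it forces $\delta_N$ into every club of
$\omega_1$ named in $N$. Hence $R$ forces that $\{\xi\mid\dot y_\xi\in T\}$ is
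stationary.

Return to $V$, and work below any $p_0\in Q$ that forces the hypothesis on
$\dot T$. It suffices to find an extension of $p_0$ forcing that $\dot T$
reflects. The condition in Lemma~\ref{basic}(b) forces $N[G]$ to be good,
because the empty set is sparse. With the Claim, this shows that $Q*\dot R$ is
proper.

Let $P$ be the set of pairs $(p,r)$ such that
$r=\langle y_\xi\mid\xi\leq\zeta\rangle\in V$, $p\forces r\in\dot R$ and
$\ell(p)=\alpha_\zeta+1$. This set is dense in $Q*\dot R$: extend $p$ to decide
$r$ and $s_{\alpha_\zeta}$, append to $r$ a large set whose supremum in $\mu$
exceeds $\ell(p)$, and pad $p$ with empty sets.

Apply $\PFA^{++}$ to $P$. We obtain a filter whose second coordinates form an
$\omega_1$-chain $\langle y_\xi\mid\xi<\omega_1\rangle$, and a stationary set
$A$ such that for each $\xi\in A$ some first coordinate forces
$y_\xi\in\dot T$. Let $X=\bigcup_\xi y_\xi$, and let $p^*$ be the union of the
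first coordinates. By the definition of $P$, the length of $p^*$ is
$\beta=\sup_\xi\alpha_\xi$, and (R1) and (R2) hold with $p^*(\alpha_\xi)$ in
place of $s_{\alpha_\xi}$.

We show that $p^*\in Q$. If not, then by Lemma~\ref{limit} the set $S^{p^*}$
reflects to a cofinal subset $X'$ of $\beta$. Let
$\langle x_\xi\mid\xi<\omega_1\rangle$ be a filtration of $X'$. For almost all
$\xi$, the set $x_\xi$ is a cofinal subset of the limit ordinal $\alpha_\xi$. So
the set $B=\{\xi\mid x_\xi=p^*(\alpha_\xi)\}$ is stationary, and (R1) gives
$X'\subset X$. Consequently there is a club $C\subset\omega_1$ of limit ordinals
such that, for $\xi\in C$, we have $x_\xi\sqsubseteq y_\xi$ and $x_\xi$ is a
cofinal subset of $\alpha_\xi$. Take $\xi\in B$ that is a limit point of $C$.
Then $p^*(\alpha_\xi)\sqsubseteq y_\xi$. For every $\nu\in C\cap\xi$, the set
$p^*(\alpha_\xi)\cap\alpha_\nu$ includes $x_\nu$ and so is cofinal in
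$\alpha_\nu$. This contradicts (R2).

Thus $p^*$ is a condition, and it forces $y_\xi\in\dot T$ for all $\xi\in A$. As
$A$ remains stationary, $p^*$ forces that $\dot T$ reflects to $X$.
\end{proof}

We have two ways of finding good models. The first enlarges a model below
$\omega_2$ without changing its supremum in $\mu$.

\begin{theorem}\label{ssr}
If $\PFA^{++}$ holds and $\mu\geq\omega_3$, then $Q_b(\mu,Z)$ forces $\SSR$.
\end{theorem}

\begin{proof}
SSR holds in $V$. Since $H_{\omega_3}$ is unchanged, the club $D$ of
Lemma~\ref{scc} keeps its properties in $V[G]$. Work in $V[G]$, and let
$T\subset[\lambda]^\omega$ be stationary and upward closed. If a lifting of $T$
reflects then so does $T$, so we may assume $\lambda\geq\mu$. We verify the
hypothesis of Theorem~\ref{good}.

Take $M\prec H_\theta$ containing $D$, $\mu$ and a prescribed element, with
$M\cap\lambda\in T$. Let $s=s_{\alpha_M}$. For each $\eta\in M\cap\mu$ of
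cofinality $\omega_2$, choose in $M$ an increasing cofinal map
$c_\eta:\omega_2\to\eta$. Since $s$ and $M$ are countable, there is
$\gamma_0<\omega_2$ such that
\begin{equation}\label{gap}
s\cap\eta\subset c_\eta(\gamma_0)\quad\text{for all such }\eta.
\end{equation}
As $M\cap H_{\omega_3}\in D$, there is $\gamma\in[\gamma_0,\omega_2)$ such that
the model $N=M(\{\gamma\})$, formed as in \eqref{hull} with $\kappa=\omega_2$,
is an $\omega_1$-extension of $M$. Hence $N\cap\lambda\in T$.

Each element of $N$ is $h(\gamma)$ for some function $h\in M$ on $\omega_2$, and
$\mu$ is regular and greater than $\omega_2$. Taking suprema over $\omega_2$, we
see that $\alpha_N=\alpha_M$, and that each $f:\mu\to\mu$ in $N$ is bounded
pointwise by some $f':\mu\to\mu$ in $M$. Given $f$ and $f'$, let
$\eta\in M\cap\mu$ have cofinality $\omega_2$ and be closed under $f'$. Put
$\rho=c_\eta(\gamma)\in N$. Then $f(\rho)<\eta$, and
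$s\cap[\rho,\eta)=\emptyset$ by \eqref{gap}. So $s$ is sparse in $N$, and $N$ is
good.
\end{proof}

The second way applies when $\mu$ is $\omega_2$ or $\omega_3$. Fix bijections
$e_\eta:|\eta|\to\eta$ for $\eta<\mu$, and consider the club
\begin{equation}\label{Cmu}
C^\mu=\{x\in[\mu]^\omega\mid e_\eta[x\cap|\eta|]=x\cap\eta\text{ for all }
\eta\in x\}.
\end{equation}

\begin{theorem}\label{off}
Assume $\PFA^{++}$. Let $\mu\in\{\omega_2,\omega_3\}$ and $Z\subset C^\mu$, and
let $G$ be generic for $Q_b(\mu,Z)$. In $V[G]$, if $\lambda\geq\mu$, then every
stationary subset of $[\lambda]^\omega$ disjoint from $\hat S_G$ reflects.
\end{theorem}

\begin{proof}
By Theorem~\ref{good}, it is enough to show that $N$ is good whenever
$\langle e_\eta\mid\eta<\mu\rangle\in N$ and $N\cap\mu\notin S_G$. Let
$s=s_{\alpha_N}$ and suppose that $s\sqsubseteq N$. Then $s$ is a proper cofinal
subset of $N\cap\mu$, and both sets lie in $C^\mu$. For $\eta\in s$ we therefore
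have
$$s\cap|\eta|=N\cap|\eta|\ \Longrightarrow\ s\cap\eta=N\cap\eta.$$
Since $\delta_s=\delta_N$, this shows that $s\cap\omega_2$ is an initial segment
of $N\cap\omega_2$. It is a proper one, for otherwise the same implication would
give $s=N\cap\mu$. So $s\cap\omega_2\subset\gamma$ for some
$\gamma\in N\cap\omega_2$. In particular $\mu=\omega_3$.

Given $f:\mu\to\mu$ in $N$, take $\eta'\in N\cap\mu$ of cofinality $\omega_2$
closed under $f$, and take $\eta\in s$ above $\eta'$. The set $e_\eta[\gamma]$
belongs to $N$, has size at most $\aleph_1$, and includes $s\cap\eta$. Let
$\rho=\sup(e_\eta[\gamma]\cap\eta')+1$. Then $\rho\in N\cap\eta'$,
$f(\rho)<\eta'$ and $s\cap[\rho,\eta')=\emptyset$. So $s$ is sparse in $N$.
\end{proof}

For the poset $Q_a$ no gaps are needed.

\begin{theorem}\label{wrp}
If $\PFA^{++}$ holds, then $Q_a(\mu)$ forces $\WRP$.
\end{theorem}

\begin{proof}
Let $T\subset[\lambda]^\omega$ be stationary in $V[G]$, where we may assume
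$\lambda\geq\mu$. Follow the proof of Theorem~\ref{good}, omitting (R2) from the
definition of $R$. The Claim now holds whether or not $N$ is good. By
Lemma~\ref{basic}(b), the set of $y\in[\lambda]^\omega$ with
$\sup(y\cap\mu)\notin E_G$ is stationary. So $R$ forces both
$\{\xi\mid\dot y_\xi\in T\}$ and $\{\xi\mid\dot\alpha_\xi\notin E_G\}$ to be
stationary. Apply $\PFA^{++}$ with both names. Then $E^{p^*}$ contains no club
of $\ell(p^*)$, so $p^*$ is a condition by Lemma~\ref{limit}. As before, it
forces that $\dot T$ reflects.
\end{proof}

\section{The structure theorem without reflection}

\begin{theorem}\label{main}
Assume $\MM^{++}$ and let $\mu\geq\omega_3$ be regular. There is a forcing
extension, with no new sequences of length less than $\mu$, in which
\begin{itemize}
\item[\rm(a)] the structure theorem holds for all $\kappa$, in the strong form
of Corollary~{\rm\ref{global}(c)};
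\item[\rm(b)] $\PFA$ holds, and so does Martin's Maximum for posets of size less
than $\mu$;
\item[\rm(c)] some projective stationary subset of $[\mu]^\omega$ does not
reflect, so that $\WRP(\mu)$ and $\SRP$ fail.
\end{itemize}
\end{theorem}

\begin{proof}
Force with $Q_b(\mu)$. SAT is preserved by Lemma~\ref{basic}, and SSR holds by
Theorem~\ref{ssr}. Corollary~\ref{global} gives (a). By Lemma~\ref{basic}, $S_G$
witnesses (c). PFA holds by Lemma~\ref{pfa}.

Finally, a poset on an ordinal below $\mu$, together with $\aleph_1$ dense
subsets, lies in $V$. If it destroys a stationary subset of $\omega_1$ over $V$,
it does so over $V[G]$. So Martin's Maximum in $V$ supplies the filters required
in (b).
\end{proof}

The bound $\mu\geq\omega_3$ is optimal, because ST implies $\WRP(\omega_2)$ by
Corollary~\ref{global} and Fact~\ref{known}(a).

\section{The ten diagrams}

For two of the six classes, $\mathcal X\to\mathcal Y$ means that for every
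$\kappa\geq\omega_2$, each subset of $\kkk$ in $\mathcal X$ is in $\mathcal Y$.
There are thirty such statements, and ten of them follow from Fig.~1.1. We give
names to two others:
$$\LF:\ \text{local club}\to\text{full},\qquad
\FS:\ \text{full}\to\text{spanning}.$$
The next two lemmas account for the remaining eighteen.

\begin{lemma}\label{equiv}
\begin{itemize}
\item[\rm(a)] $\WRP$ is equivalent to local club $\to$ club.
\item[\rm(b)] $\SAT$ is equivalent to each of full $\to$ club, full $\to$ local
club, and full $\to$ reflective.
\item[\rm(c)] $\SSR$ is equivalent to each of local club $\to$ spanning,
reflective $\to$ spanning, and projective stationary $\to$ spanning.
\item[\rm(d)] $\SRP$ is equivalent to each of spanning $\to$ reflective and
projective stationary $\to$ reflective.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a), (b) and (d) are in \cite{FJZ}; see Lemma~\ref{local} and
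Fact~\ref{known}. In (c), SSR gives the strongest of the three statements by
Lemma~\ref{perp}. Assume the weakest, and let $T$ be upward closed and
nonreflecting. The complement of $T$ is then spanning. So almost every $x$ has
an $\omega_1$-extension outside $T$, and $T$ is nonstationary.
\end{proof}

\begin{lemma}\label{false}
If $\mathcal X$ is one of reflective, spanning and projective stationary, and
$\mathcal Y$ is one of club, local club and full, then $\mathcal X\to\mathcal Y$
is false.
\end{lemma}

\begin{proof}
Let $E,E'\subset\omega_2$ be disjoint stationary sets of ordinals of cofinality
$\omega$. Put $U_E=\{x\in[\omega_2]^\omega\mid\sup x\in E\}$, and define
$U_{E'}$ likewise. If $\alpha\in E\setminus\omega_1$ is closed under $F$, it has
a filtration by cofinal subsets closed under $F$. So $U_E$ and $U_{E'}$ are
disjoint reflective sets. They cannot both be local clubs, nor can both be full.
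This settles the cases in which $\mathcal X$ is reflective or projective
stationary.

If spanning $\to$ local club, then SRP holds by Lemma~\ref{equiv}(d), and hence
so does SSR. By Lemma~\ref{equiv}(c) we get projective stationary $\to$ local
club, which we have just refuted.

It remains to find a spanning set that is not full. We use the construction of
\cite[Lemma 5.2]{FJZ}. Let $H=H_{\omega_3}$, and let $U$ be the set of
$M\prec H$ such that either $M\cap\omega_2\in U_E$, or there is no $N_0\prec H$
with $M\sqsubseteq N_0$ and $N_0\cap\omega_2\in U_E$. If $H\in M\prec H_\theta$
and $N_0$ witnesses $M\cap H\notin U$, then $N=M(N_0\cap\omega_2)$ satisfies
$M\sqsubseteq N\prec H_\theta$ and $N\cap H\in U$. Thus $U$ is spanning.

Let $A\subset\omega_1$ be stationary and let $F$ be an operation on $H$. Choose
$X\prec H$ of size $\aleph_1$, closed under $F$, with
$X\cap\omega_2\in E'\setminus\omega_1$. Since $U_E$ is projective stationary,
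there is $N\prec H_\theta$ containing $H$, $F$ and $X$, with $\delta_N\in A$ and
$N\cap\omega_2\in U_E$. The model $M=N\cap X$ is closed under $F$, and
$\delta_M=\delta_N\in A$. Also $\sup(M\cap\omega_2)=X\cap\omega_2\in E'$ and
$M\sqsubseteq N\cap H$, so $M\notin U$. Hence the complement of $U$ is
projective stationary, and $U$ is not full.
\end{proof}

So the whole diagram is determined by the truth values of six statements. To
realize their patterns we use two ground models. One is a model $V_1$ of
$\MM^{++}$. The other, $V_0$, comes from the following folklore observation.

\begin{lemma}
If there is a supercompact cardinal, then some forcing extension $V_0$ satisfies
$\PFA^{++}+\neg\SAT$.
\end{lemma}

\begin{proof}
Let $\kappa$ be supercompact. Add $h:\omega_1\to\omega_1$ by countable initial
segments. The union of an $N$-generic sequence leaves $h(\delta_N)$ free, so
$Y=\{x\in\kkk\mid\otp(x)<h(\delta_x)\}$ is stationary in the extension. Now
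force $\PFA^{++}$ and $\kappa=\omega_2$ by the usual proper iteration. The set
$Y$ remains stationary. Under SAT, $h$ would be bounded on a club by a canonical
function (see \cite[\S7]{FJZ}). That is, for some $\eta<\omega_2$, almost all
$x$ would satisfy $h(\delta_x)<\otp(x\cap\eta)$. So SAT fails.
\end{proof}

In $V_0$ we have $2^{\aleph_1}=\aleph_2$, so we may fix a maximal antichain
$\langle A_\eta\mid\eta<\omega_2\rangle$, listed without repetitions. For
$\mu\in\{\omega_2,\omega_3\}$ let $Z_\mu=Y_\mu\cap C^\mu$, with the notation of
\eqref{Y} and \eqref{Cmu}. This set is stationary by Lemma~\ref{anti}. By the
maximality of the antichain, its complement is full in $V_0$ and in any
extension with no new $\omega_1$-sequences.

\begin{theorem}\label{ten}
In {\rm ZFC}, the truth values of $\SRP$, $\SAT$, $\WRP$, $\SSR$, $\LF$ and
$\FS$ form one of the ten rows of Fig.~{\rm7.1}. If a supercompact cardinal is
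consistent, then each row is consistent with $\PFA$.
\end{theorem}
$$\begin{array}{r|cccccc|cl}
&\SRP&\SAT&\WRP&\SSR&\LF&\FS&\text{ground}&\text{forcing}\\ \hline
1&+&+&+&+&+&+&V_1&\text{none}\\
2&-&+&+&+&+&+&V_1&Q_a(\omega_2)\\
3&-&+&-&+&-&+&V_1&Q_b(\omega_3)\\
4&-&+&-&-&-&+&V_1&Q_b(\omega_2)\\
5&-&-&+&+&+&+&V_0&\text{none}\\
6&-&-&-&+&+&+&V_0&Q_b(\omega_3,Z_{\omega_3})\\
7&-&-&-&+&-&+&V_0&Q_b(\omega_3)\\
8&-&-&-&-&-&+&V_0&Q_c(\omega_3)\\
9&-&-&-&-&+&-&V_0&Q_b(\omega_2,Z_{\omega_2})\\
10&-&-&-&-&-&-&V_0&Q_b(\omega_2)
\end{array}$$
$$\text{Fig.\ 7.1}$$

\begin{proof}
By Fact~\ref{known}(c), Lemma~\ref{equiv} and composition of arrows,
\begin{equation}\label{rules}
\begin{gathered}
\SRP\Rightarrow\SAT\wedge\WRP,\qquad\WRP\Rightarrow\SSR\wedge\LF,\\
\SAT\vee\SSR\Rightarrow\FS,\qquad\LF\wedge\SAT\Rightarrow\WRP,\qquad
\LF\wedge\FS\Rightarrow\SSR.
\end{gathered}
\end{equation}
If SAT holds, then FS holds and LF is equivalent to WRP; this leaves rows 1--4.
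If SAT fails and WRP holds, we are in row 5. Suppose both fail. If LF holds,
then SSR is equivalent to FS, which leaves rows 6 and 9. If LF fails, we are in
row 7, 8 or 10.

All ten models satisfy PFA by Lemma~\ref{pfa}, and SAT has the stated value by
Lemma~\ref{basic}. We check enough further entries for \eqref{rules} to
determine the rest. Rows 1 and 5 need no argument.

{\sl Row 2.} WRP holds by Theorem~\ref{wrp}. The set $S_G$ is projective
stationary and contains no $\omega_1$-chain, so SRP fails.

{\sl Rows 3 and 7.} SSR holds by Theorem~\ref{ssr}. The set $S_G$ is projective
stationary and does not reflect. Its complement is thus a local club that is not
full, and LF fails.

{\sl Row 4.} The set $S_G$ refutes $\WRP(\omega_2)$, so SSR fails by
Fact~\ref{known}(a).

{\sl Rows 6 and 9.} In both models $S_G$ refutes $\WRP(\mu)$. SSR holds in row 6
by Theorem~\ref{ssr}, and fails in row 9 by Fact~\ref{known}(a). To prove LF,
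let $U\subset[\lambda]^\omega$ be a local club; we may assume $\lambda\geq\mu$.
For some club $C$, the set $C\setminus U$ does not reflect. By
Theorem~\ref{off}, $(C\setminus U)\setminus\hat S_G$ is nonstationary. So $U$
contains almost every $y$ with $y\cap\mu\notin Z_\mu$, and $U$ is full.

{\sl Row 8.} The set $E_G$ refutes SSR by Fact~\ref{known}(e). To prove FS, let
$U\subset\kkk$ be full in the extension. There are a maximal antichain
$\{B_\eta\mid\eta<\omega_2\}$, listed with repetitions if necessary, and clubs
$D_\eta\subset\kkk$ such that $\{x\in D_\eta\mid\delta_x\in B_\eta\}\subset U$.
The sequence $\langle B_\eta\mid\eta<\omega_2\rangle$ lies in $V_0$. There the
set
$$U_0=\{x\in[\omega_2]^\omega\mid\delta_x\in B_\eta\text{ for some }\eta\in x\}$$
is full, and hence spanning. Since $H_{\omega_3}$ is unchanged, it remains
spanning by Lemma~\ref{span}. Now $U$ includes the intersection of $\hat U_0$
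with the diagonal intersection of the $D_\eta$, so $U$ is spanning.

{\sl Row 10.} LF fails as in row 7. Let $C$ be the club of $N\prec H_\theta$
with $S_G\in N$. We claim that if $M\sqsubseteq N$ are in $C$ and
$M\cap\omega_2\in S_G$, then $N\cap\omega_2=M\cap\omega_2$. As in the proof of
Theorem~\ref{off}, $M\cap\omega_2$ is an initial segment of $N\cap\omega_2$. If
it is a proper one, it equals $N\cap\gamma$ for some $\gamma\in N$ with
$\omega_1<\gamma<\omega_2$. But $N$ contains a club of $[\gamma]^\omega$
disjoint from $S_G$, and $N\cap\gamma$ belongs to that club. This proves the
claim.

By Lemma~\ref{basic}(c), stationarily many $M\in C$ have
$M\cap\omega_2\in S_G\cap Z_{\omega_2}$. By the claim, none of them has an
$\omega_1$-extension $N\in C$ with $N\cap\omega_2\notin Z_{\omega_2}$. So the
complement of $Z_{\omega_2}$ is full but not spanning, and FS fails.
\end{proof}

The structure theorem holds precisely in rows 1, 2 and 3. Row 1 is the two-class
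diagram of \cite{FJZ}, and row 3 is Fig.~1.2.

\section{Strongly compact cardinals}

Corollary~\ref{global} lets us estimate, from known results, the large cardinal
needed for the structure theorem. Following Viale and Wei\ss\ \cite{VW}, call $P$
a {\sl standard iteration of length $\kappa$} if it is the direct limit of an
iteration $\langle P_\alpha\mid\alpha<\kappa\rangle$ with $|P_\alpha|<\kappa$
for all $\alpha$, in which direct limits are taken at stationarily many stages.

\begin{theorem}
Let $\kappa$ be inaccessible.
\begin{itemize}
\item[\rm(a)] If $\kappa$ is strongly compact and Woodin, then some standard
iteration of length $\kappa$ forces $\kappa=\omega_2$ and $\ST$.
\item[\rm(b)] If some standard iteration of length $\kappa$ forces
$\kappa=\omega_2$ and $\ST$, then $\kappa$ is strongly compact.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By Shelah's theorem \cite[Chapter XVI]{Sh}, for a Woodin cardinal $\kappa$
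there is a revised countable support iteration $P$ of length $\kappa$, with
proper initial segments in $V_\kappa$, that forces $\kappa=\omega_2$ and SAT. It
is standard and $\kappa$-c.c., and all its quotients are semiproper. We verify
SSR in $V[G]$ by an argument that also goes back to Shelah \cite[Chapter
XIII]{Sh}.

Let $T\subset[\lambda]^\omega$ be stationary and upward closed in $V[G]$. In
$V$, take an elementary $j:V\to W$ with critical point $\kappa$, with $W$ closed
under $\kappa$-sequences, and a set $Y\in W$ such that
$j[\lambda]\subset Y\subset j(\lambda)$ and $|Y|^W<j(\kappa)$. Then $W[G]$ is
closed under countable sequences in $V[G]$, and $P'=j(P)/G$ is semiproper in
$W[G]$. In $W[G]$ let
$$T'=\{y\in[Y]^\omega\mid\ \forces_{P'}y\in j(\dot T)\}.$$
This set is upward closed. Whenever $H\subset P'$ is generic over $V[G]$, the
embedding extends to $j:V[G]\to W[G][H]$, and $j(x)=j[x]$ for $x\in T$. So
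$j[x]\in T'$ for all $x\in T$. For any operation $F\in W[G]$ on $Y$, almost all
$x\in[\lambda]^\omega$ are such that the $F$-closure of $j[x]$ is an
$\omega_1$-extension of $j[x]$. Hence $T'$ is stationary in $W[G]$.

If $N\cap Y\in T'$, a semigeneric condition for $N$ forces
$N\cap Y\sqsubseteq N[H]\cap Y$, and so forces $N[H]\cap Y\in j(T)$. Thus
$j(T)\cap[Y]^\omega$ is stationary in $W[G][H]$, where $|Y|=\aleph_1$. By
elementarity, $T$ reflects.

(b) SAT and SSR hold in the extension. By \cite[Theorem 2.1]{SV}, SSR refutes
$\square(\lambda)$ for all regular $\lambda\geq\omega_2$, so by the covering
lemma every set has a sharp. By Woodin's theorem \cite[Theorem 3.17]{W}, SAT and
the existence of $\mathcal P(\omega_1)^\#$ refute CH. Torres-P\'erez and Wu
\cite{TW} proved that $\SSR+\neg\mathrm{CH}$ implies the strong tree property at
$\omega_2$. By \cite{VW}, an inaccessible $\kappa$ that has the strong tree
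property after a standard iteration of length $\kappa$ is strongly compact in
the ground model.
\end{proof}

We do not know whether the assumption that $\kappa$ is Woodin can be removed
from (a).

\end{document}
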